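\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pinwheel}[4]{%
  \coordinate (p) at (#1); \coordinate (q) at (#2);
  \coordinate (r) at (#3); \coordinate (s) at (#4);
  \filldraw[fill=black!15] (p)--(q)--(r)--(s)--cycle;
  \draw (0,0) rectangle (4,4);
  \draw (p)--(p -| 0,0) (q)--(q |- 0,0) (r)--(r -| 4,4) (s)--(s |- 4,4);}

\title{Morphing Rectangular Duals: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A rectangular dual represents a plane graph by rectangles that tile a
  rectangle. Chaplick, Kindermann, Klawitter, Rutter, and Wolff showed that
  any two rectangular duals of an $n$-vertex graph are connected by a morph
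  through tilings by convex polygons with at most five corners. Their morph
  has $\Oh(n^2)$ linear steps, performs the fewest possible rotations,
  maintains size $n\times n$ and feature resolution $\Oh(n)$, and takes
  $\Oh(n^3)$ time to compute.

  We give a simpler proof of this theorem, with all of its guarantees. To
  perform a rotation, we draw the layouts before and after it independently,
  copy the rotating part from one into the other, and interpolate. To find a
  shortest sequence of rotations, we place an arrow at each T-junction.
  Rotations are cycles of arrows, and distinct cycles commute because they
  are disjoint.
  \keywords{morphing \and rectangular dual \and regular edge labeling}
\end{abstract}

\section{Introduction}

A \emph{morph} deforms one representation of a graph continuously into
another. It is \emph{linear} if it interpolates linearly between the two
positions of each point, and \emph{piecewise linear} if it is a concatenation
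of linear morphs, its \emph{steps}. Such morphs have been constructed for
straight-line drawings~\cite{AAB}, orthogonal drawings~\cite{BLPS}, and
contact representations by triangles~\cite{ACC}. Chaplick et
al.~\cite{CKKRW} treated contact representations by rectangles. We reprove
their main theorem.

\paragraph{Rectangular duals.}
Throughout, $G$ is a \emph{PTP graph} with $n$ vertices: a plane graph whose
outer face is a 4-cycle, whose inner faces are triangles, and which has no
separating triangle. A \emph{rectangular dual} of $G$ tiles a rectangle with
axis-aligned rectangles, one per vertex, so that the contacts give the plane
graph $G$ and no point lies in four rectangles. The \emph{outer rectangles},
which belong to the four outer vertices, lie at the bottom, left, top, and
right. We fix once and for all which of them owns which corner of the bounding
box. (This convention is implicit in~\cite[Sect.~2.1]{CKKRW}.)

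A morph between rectangular duals is \emph{relaxed} if at all times it shows a
contact representation of $G$ by convex polygons that have at most five corners
and tile a rectangle. The \emph{feature resolution} of such a tiling is the
length of its longest segment divided by the least distance from a vertex of the
tiling to another vertex or to a non-incident segment.

\paragraph{Regular edge labelings.}
Given a rectangular dual, label each inner edge of $G$ according to its contact:
blue and directed upward for a horizontal contact, red and directed rightward for
a vertical one. In clockwise (\emph{cw}) order, each inner vertex then sees four
non-empty groups of edges, which are blue incoming, red incoming, blue outgoing,
and red outgoing. The inner edges at the top, right, bottom, and left outer
vertex are of these four kinds, respectively. Any labeling with these properties
is a \emph{regular edge labeling (REL)}, and a rectangular dual \emph{realizes}
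the REL that it induces. We use one result from the literature on RELs, which is
also a starting point of~\cite{CKKRW}.
\begin{quote}
  \textbf{He's theorem~\cite{He,KH}.} Every REL of a PTP graph is realized by
  a rectangular dual.
\end{quote}

A 4-cycle $C$ of $G$ is \emph{alternating} if its edges are red and blue in
turn. A \emph{rotation} of $C$ exchanges the colors of the edges strictly inside
$C$ and directs these edges in the unique way that gives a REL. Two RELs that
differ by one rotation are \emph{adjacent}. Fusy~\cite{Fus} showed that this is
the cover graph of a distributive lattice.

\paragraph{Important related work.}
Chaplick et al.~\cite{CKKRW} follow a shortest path in this lattice. For each
rotation, they turn the inside of the 4-cycle while the surrounding rectangles
pass through pentagons. We keep this plan and this motion. We also keep their
idea of finding the path by descending from both RELs to the minimum and
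comparing rotation counts, a notion that they take from Eppstein et
al.~\cite{EMSV}.

Our tools have precedents as well. Lemma~\ref{lem:same} is derived
in~\cite{CKKRW} from work of Biedl et al.~\cite{BLPS}. Coordinates from a
topological numbering are due to He~\cite{He}. Eppstein et al.~\cite{EMSV}
paste layouts into separating 4-cycles, and alternating 4-cycles are known to
appear as two-sided segments and windmills; see Felsner et al.~\cite{FNT}. Our
arrows encode Fusy's orientation of the angular graph~\cite{Fus}, and our turning
numbers are a height function in the sense of Propp~\cite{Pro} and
Felsner~\cite{Fel}. That disjoint cycles of arrows commute is the principle
behind Wilson's cycle popping~\cite{Wil}.

\paragraph{Contribution.}
We prove the main theorem of~\cite{CKKRW} as Theorem~\ref{thm:main}, and we
simplify both halves of the argument.

In the geometric half, Chaplick et al.\ make the rotating part a square and
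clear four strips next to it. For this they split paths of $G$, insert buffer
vertices, and extend He's algorithm to the resulting non-triangulated graph. We
need none of this. A morph can be verified one face at a time
(Sect.~\ref{sec:same}), and it then suffices that the rotating part is congruent
in the two drawings (Sect.~\ref{sec:adjacent}).

The combinatorial half is the following statement.

\begin{proposition}\label{prop:path}
  Any two RELs of $G$ are joined by a sequence of $\Oh(n^2)$ rotations, and a
  shortest such sequence can be found in $\Oh(n^3)$ time.
\end{proposition}

The proof in~\cite{CKKRW} rests on Fusy's lattice theorem, Birkhoff's
representation theorem, results of~\cite{EMSV} for graphs without nontrivial
separating 4-cycles, and a decomposition of $G$ into such graphs. Our proof, in
Appendix~\ref{app:path}, is direct and uses none of them.

\section{Morphing between Rectangular Duals}

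The \emph{skeleton} $H$ of a rectangular dual is the plane graph whose vertices
are the corners of the rectangles and whose edges are the pieces into which
these points cut the sides. Every vertex other than the corners of the bounding
box is a T-junction. The inner faces of $H$ correspond to the vertices of $G$,
and its inner edges are dual to the edges of $G$. Thus all rectangular duals of
$G$ are drawings of the same graph $H$, which has $m\in\Oh(n)$ edges. Our linear
morphs interpolate the positions of the vertices of $H$ and keep the edges
straight.

We always traverse faces cw. In these terms, a REL assigns an axis direction to
each edge of $H$ so that the edges of the outer rectangles get their fixed
directions and
\begin{quote}
  (R) the edges of every inner face form four non-empty \emph{runs} that point
  east, south, west, and north, in this order.
\end{quote}
A vertex of $H$ is \emph{free} if it lies on no outer rectangle. At a non-free
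vertex, each edge either belongs to an outer rectangle or leaves one
perpendicularly, so its direction is the same in all RELs.

\subsection{Rectangular Duals with the Same REL}\label{sec:same}

We start with a standard winding number argument, which reduces all geometric
questions to single faces.

\begin{lemma}\label{lem:tiling}
  Place the vertices of $H$ in the plane. Suppose that the outer cycle is drawn
  as a rectangle and the boundary of each inner face as a convex polygon with at
  most five corners and no acute angle, each of these cycles injectively and cw.
  Then the polygons tile the rectangle and form a contact representation of~$G$.
  Its feature resolution is the length of the longest segment divided by the
  length of the shortest edge.
\end{lemma}
\begin{proof}
  Each inner edge is traversed by its two faces in opposite directions. Hence,
  around any point on no edge, the winding numbers of the polygons add up to that
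  of the rectangle. So the polygons tile the rectangle. Let $x$ be a vertex or an
  interior point of an edge. The polygons incident to this vertex or edge cover
  all points of the rectangle near $x$, so no other polygon contains $x$. Thus
  the drawing is planar and its contacts are those given by $H$.

  Now choose a vertex $p$ and a point $q$ on an edge not incident to $p$ so that
  $|pq|$ is minimum. We must show that $|pq|$ is at least the length of some
  edge. By minimality, $p$ and $q$ lie on the boundary of a common polygon. If
  they lie on a common side, then $pq$ contains an edge. Otherwise, if they lie
  on sides that meet in a corner $c$, then $p\ne c$, and $|pq|\ge|pc|$ since the
  angle at $c$ is not acute. In the remaining case their sides are joined by a
  third side, as there are at most five. The angles at both ends of the third
  side are not acute, so $|pq|$ is at least its length. \qed
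\end{proof}

By (R) and Lemma~\ref{lem:tiling}, \emph{any placement that gives all edges
positive length and the directions of a REL is a rectangular dual realizing that
REL.} We use this repeatedly.

\begin{lemma}\label{lem:same}
  The linear morph between two rectangular duals with the same REL passes only
  through rectangular duals. Width, height, and feature resolution never exceed
  the larger of their initial and final values.
\end{lemma}
\begin{proof}
  All edges keep their directions, so the lengths of edges and segments, the
  width, and the height are interpolated linearly. In particular, if every
  segment is at most $\rho$ times as long as every edge at both ends of the
  morph, then the same holds in between. \qed
\end{proof}

\subsection{Rectangular Duals with Adjacent RELs}\label{sec:adjacent}

Lemma~\ref{lem:same} lets us choose the drawings between which a rotation takes
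place.

\begin{proposition}\label{prop:rotation}
  Given adjacent RELs $\cL$ and $\cL'$, we can compute in $\Oh(n)$ time
  rectangular duals $\cD$ and $\cD'$ that realize them on the grid
  $\{0,\dots,n\}^2$ such that the linear morph from $\cD$ to $\cD'$ is relaxed
  and has feature resolution at most $2n$ at all times.
\end{proposition}

We first describe rotations in terms of $H$. Then we give a condition under which
interpolation works, and finally we show how to meet it.

\paragraph{Arrows and blocks.}
A T-junction has two collinear edges, its \emph{bars}, and a third edge, its
\emph{stem}. The \emph{cw arrow} of a free vertex leaves it along the bar that
has the stem on its left; see Fig.~\ref{fig:arrows}. A \emph{cw cycle} is a
directed cycle of cw arrows. This may be a single edge that is the cw arrow of
both its ends. The other bars give the counterclockwise (\emph{ccw}) arrows and
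cycles, for which the mirror images of our statements hold. The \emph{block} of
such a cycle $Z$ consists of $Z$ and everything that it encloses. All vertices of
a block are free.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=.85,>=stealth]
    \draw (1,.5)--node[above]{$r$}(0,.5)--node[right]{$s$}(0,-.6);
    \draw[very thick,->] (0,.5)--node[above]{$\ell$}(-1,.5);
    \begin{scope}[xshift=4cm]
      \draw (-1.5,0)--(1.5,0) (-.7,0)--(-.7,1) (.7,0)--(.7,-1);
      \draw[very thick,<->] (-.7,0)--(.7,0);
    \end{scope}
    \begin{scope}[xshift=8.5cm]
      \fill[black!15] (-.8,-.45) rectangle (.8,.45);
      \draw (-.8,-.45)--(-1.5,-.45) (.8,-.45)--(.8,-1)
            (.8,.45)--(1.5,.45) (-.8,.45)--(-.8,1);
      \draw[very thick,->] (-.8,-.45)--(.8,-.45);
      \draw[very thick,->] (.8,-.45)--(.8,.45);
      \draw[very thick,->] (.8,.45)--(-.8,.45);
      \draw[very thick,->] (-.8,.45)--(-.8,-.45);
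    \end{scope}
  \end{tikzpicture}
  \caption{A T-junction with stem $s$, cw arrow $\ell$, and ccw arrow $r$; the
    two kinds of cw cycles.}
  \label{fig:arrows}
\end{figure}

\begin{lemma}\label{lem:blocks}
  The alternating 4-cycles of a REL correspond one-to-one to its cw and ccw
  cycles. The block that corresponds to a 4-cycle $C$ is a segment or a
  rectangle, and its edges are dual to the edges inside $C$.
\end{lemma}
\begin{proof}
  An alternating 4-cycle $C$ has no outer vertex, since such a vertex sees only
  one color. Suppose first that $C$ encloses no vertex. Then it encloses one edge,
  dual to an edge $e$ of $H$, and the edges of $C$ are dual to the four other
  edges at the ends of $e$. Alternation means that $e$ is a bar at both ends and
  that the two stems lie on opposite sides of $e$. Equivalently, $e$ is a cw or a
  ccw cycle.

  Suppose next that $C$ encloses a vertex. As $G$ has no separating triangle, $C$
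  encloses no chord. So the enclosed rectangles are bounded by a simple cycle $Z$
  that consists of four paths, one on each rectangle of $C$. Rectangles have no
  reflex angles, so $Z$ has convex corners only where two paths meet. An
  orthogonal polygon has four more convex than reflex corners. Hence $Z$ is a
  rectangle and the paths are its sides. The edges of $C$ are dual to the four
  edges that lead outward from its corners. Alternation means that each side is
  prolonged at exactly one end. As the stems at all other vertices of $Z$ point
  inward, this says that $Z$ is a cw or a ccw cycle.

  Conversely, consider a cw cycle with more than one edge. It turns left where it
  arrives along a stem, and otherwise goes straight with the stem on its left. So
  it is a rectangle with outward edges only at its corners. The four rectangles
  along its sides form a 4-cycle as in the previous paragraph. \qed
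\end{proof}

Let $Z$ be a cw cycle. Call a face \emph{bordering} if it lies outside the block
and shares an edge with it. Such a face lies to the right of the arrows along one
side of the block (a segment has two sides). It has no corner at the first vertex
of this side, where the stem is on the left. It has a corner at the last vertex,
where an edge leaves to the right. Hence
\begin{quote}
  (B) the block edges of a bordering face form a proper final part of one of its
  four runs.
\end{quote}
Now turn the directions of all block edges cw by $90^\circ$. In a bordering face,
they move from the end of one run to the start of the next. In every other face,
all edges are turned or none is. So (R) still holds. Since colors change exactly
inside the corresponding 4-cycle, this operation is the rotation of that 4-cycle.
We call it the \emph{cw rotation of~$Z$}. Rotating the 4-cycle again undoes it,
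so $Z$ is a ccw cycle of the new REL.

\paragraph{Main morph.}
By symmetry, we may assume that $\cL'$ arises from $\cL$ by a cw rotation. Let
$\cD$ and $\cD'$ realize $\cL$ and $\cL'$ on the grid $\{0,\dots,n\}^2$. Our only
requirement is the following.
\begin{quote}
  (C) A cw quarter turn of the plane maps each vertex of the block from its
  position in $\cD$ to its position in $\cD'$.
\end{quote}
Identify the plane with $\mathbb{C}$ and write the quarter turn as
$z\mapsto -iz+c$. At time $t\in(0,1)$ of the linear morph, the block is the image
of the original block under
\[
  z\mapsto (1-t-it)\,z+tc .
\]
This map turns cw by an angle strictly between $0^\circ$ and $90^\circ$ and
scales by a factor of at least $1/\sqrt2$. All edges outside the block keep their
directions and have length at least~$1$.

Thus the outer cycle and all non-bordering faces remain cw rectangles. By (B), a
bordering face has its four axis-parallel runs and, between two of them, one
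straight run of intermediate direction; see Fig.~\ref{fig:morph}. It is therefore
a cw rectangle with one corner cut off, and Lemma~\ref{lem:tiling} applies. Every
edge has length at least $1/\sqrt2$, and every segment has length at most
$\sqrt2\,n$. We have shown the following.

\begin{lemma}\label{lem:main}
  If $\cD$ and $\cD'$ lie on the grid $\{0,\dots,n\}^2$ and satisfy (C), then the
  linear morph between them is relaxed and has feature resolution at most $2n$.
\end{lemma}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=.58]
    \pinwheel{1,1.5}{3,1.5}{3,2.5}{1,2.5}
    \begin{scope}[xshift=6cm]
      \pinwheel{1.25,2.25}{2.25,1.25}{2.75,1.75}{1.75,2.75}
    \end{scope}
    \begin{scope}[xshift=12cm]
      \pinwheel{1.5,3}{1.5,1}{2.5,1}{2.5,3}
    \end{scope}
  \end{tikzpicture}
  \caption{A block (gray) and its bordering faces at times $0$, $1/2$, and $1$.}
  \label{fig:morph}
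\end{figure}

\paragraph{Preparing the two drawings.}
We obtain (C) by drawing, stretching, and copying.

\emph{Draw.} Number the maximal vertical segments of $\cL$ by $0,\dots,X$ so that
the numbers increase along every horizontal edge from west to east. Such a
numbering exists by He's theorem, and topological sorting finds one. Number the
maximal horizontal segments by $0,\dots,Y$ likewise. With these numbers as
coordinates, every edge has the right direction. So we get a rectangular dual
$\cD$ of size $X\times Y$ that realizes $\cL$. In the same way, we get $\cD'$ of
size $X'\times Y'$ for $\cL'$.

Each T-junction is a corner of two rectangles, so there are $(4n-4)/2$ of them.
They are the ends of the maximal segments other than the four outer ones. Hence
there are $(n-1)+4$ maximal segments, and
\[
  X+Y=X'+Y'=n+1 .
\]

\emph{Stretch.} Let $w$ be the width of the block in $\cD$, and let $w'$ be its
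height in $\cD'$. Both are zero or both are positive. If $w<w'$, then shift by
$w'-w$ to the right all vertices of $\cD$ whose x-coordinate is at least the
largest one in the block. This keeps all directions and gives the block
width~$w'$.

To bound the new width of $\cD$, note that exactly $X-w$ maximal vertical segments
lay outside the x-range of the block. The rotation turns no edge at their
vertices, so they are also among the $X'+1$ maximal vertical segments of $\cD'$.
Moreover, $w'\le Y'-2$, since the block avoids the boundary of $\cD'$. So the new
width is
\[
  (X-w)+w'\le (X'+1)+(Y'-2)=n .
\]
If $w>w'$, stretch $\cD'$ vertically instead. In the same way, match the height of
the block in $\cD$ with its width in $\cD'$. Each drawing is stretched at most
once per axis, and the bound $n$ holds in each case by symmetry.

\emph{Copy.} Now a cw quarter turn $\varphi$ maps the region of the block in $\cD$
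onto that in $\cD'$. Since the rotation turns each side of the block cw,
$\varphi$ takes each corner (or end) of the block to the position of the same
vertex in $\cD'$. In particular, $\varphi$ preserves the integer grid. Move every
other block vertex in $\cD'$ to the $\varphi$-image of its position in $\cD$. These
vertices are incident only to block edges, to which $\varphi$ gives the
directions of $\cL'$. So $\cD'$ still realizes $\cL'$, and (C) holds.

\begin{proof}[of Proposition~\ref{prop:rotation}]
  Drawing, stretching, and copying take $\Oh(n)$ time, and Lemma~\ref{lem:main}
  applies to the result. \qed
\end{proof}

\subsection{Arbitrary Rectangular Duals}

\begin{theorem}[Chaplick et al.~\cite{CKKRW}]\label{thm:main}
  Given two rectangular duals $\R$ and $\R'$ of an $n$-vertex PTP graph, one can
  compute in $\Oh(n^3)$ time a relaxed morph from $\R$ to $\R'$ that has
  $\Oh(n^2)$ steps and performs the minimum number of rotations. If $\R$ and
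  $\R'$ have size at most $n\times n$ and feature resolution $\Oh(n)$, then these
  bounds hold at all times.
\end{theorem}
\begin{proof}
  Use Proposition~\ref{prop:path} to find a shortest sequence of rotations from
  the REL of $\R$ to that of $\R'$. Let $k\in\Oh(n^2)$ be its length. For the
  $j$-th rotation, Proposition~\ref{prop:rotation} gives $\cD_j$ and $\cD_j'$ in
  $\Oh(n)$ time. Morph linearly along
  \[
    \R,\ \cD_1,\ \cD_1',\ \cD_2,\ \cD_2',\ \dots,\ \cD_k,\ \cD_k',\ \R' .
  \]
  These $2k+1$ steps are covered alternately by Lemma~\ref{lem:same} and
  Proposition~\ref{prop:rotation}. Width and height never exceed the maximum of
  $n$ and their values for $\R$ and $\R'$. The feature resolution never exceeds
  the maximum of $2n$ and its values for $\R$ and $\R'$. \qed
\end{proof}

\section{Concluding Remarks}

Our morph also has two properties that Chaplick et al.\ obtain beyond the
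statement of their theorem: the drawings between steps lie on the integer grid,
and only the regions of the rotated 4-cycle cease to be rectangles. We have not
addressed their further results on parallel rotations. Since
Lemma~\ref{lem:tiling} does not depend on how many blocks move, it may be useful
there as well.

\appendix
\section{Paths in the Lattice of RELs}\label{app:path}

We prove Proposition~\ref{prop:path} from the description of rotations by arrows.

\paragraph{Turning numbers.}
An \emph{angle} is a pair $(e,f)$ of edges of $H$ such that $f$ follows $e$ on an
inner face. Let $\tau_\cL(e,f)$ be $1$ if this face has a corner there in the REL
$\cL$, and $0$ otherwise. Starting from the outer rectangles, $\tau_\cL$
determines all directions, and hence $\cL$.

For any two RELs $\cL$ and $\cL'$, there is a unique integer function
$\theta=\theta_{\cL,\cL'}$ on the edges of $H$ that vanishes on all edges with a
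non-free end and satisfies
\begin{equation}\label{eq:theta}
  \theta(f)-\theta(e)=\tau_{\cL'}(e,f)-\tau_\cL(e,f)
  \quad\text{for every angle }(e,f).
\end{equation}
To see this, draw each angle as an arc from the midpoint of $e$ to that of $f$.
This gives a connected plane graph. Each of its inner faces is bounded by a
directed cycle that runs inside a rectangle or around a T-junction. Along these
cycles, $\tau$ sums to $4$ and $2$, respectively, in every REL. So the right-hand
side of~\eqref{eq:theta} sums to zero around every inner face, and
\eqref{eq:theta} has an integer solution, unique up to an additive constant. The
right-hand side vanishes at all non-free vertices, which induce a connected
subgraph of $H$. So the solution is constant on the edges at these vertices, and
we subtract this constant.

By~\eqref{eq:theta}, we have $|\theta|\le m$. By uniqueness, we have
$\theta_{\cL',\cL}=-\theta_{\cL,\cL'}$ and
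$\theta_{\cL,\cL''}=\theta_{\cL,\cL'}+\theta_{\cL',\cL''}$.

\begin{lemma}\label{lem:min}
  Every sequence of cw rotations has length at most $m^2$, and exactly one REL,
  $\cL_{\min}$, has no cw cycle.
\end{lemma}
\begin{proof}
  For a single cw rotation, $\theta$ is $1$ on the block and $0$ elsewhere: with
  this choice, the two sides of~\eqref{eq:theta} agree modulo $4$ and lie in
  $\{-1,0,1\}$. So if $k$ cw rotations lead from $\cL$ to $\cL'$, then
  $k\le\sum_e\theta_{\cL,\cL'}(e)\le m^2$. In particular, some REL has no cw
  cycle.

  Let $\cL$ and $\cL'$ be two such RELs, and let $\theta=\theta_{\cL,\cL'}$.
  Consider a free vertex with stem $s$, cw arrow $\ell$, and ccw arrow $r$ in
  $\cL$. We have $\tau_\cL(r,\ell)=0$ and $\tau_\cL(\ell,s)=1$; see
  Fig.~\ref{fig:arrows}. So \eqref{eq:theta} gives $\theta(\ell)\ge\theta(r)$ and
  $\theta(\ell)\ge\theta(s)$. Thus, if $\theta$ is positive on an edge, then both
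  ends of this edge are free, and $\theta$ is positive on their cw arrows. We
  could then follow cw arrows forever and would find a cw cycle. Hence
  $\theta\le0$. Exchanging $\cL$ and $\cL'$ gives $\theta\ge 0$. So
  $\tau_\cL=\tau_{\cL'}$, that is, $\cL=\cL'$. \qed
\end{proof}

\paragraph{Exchanging rotations.}
We regard cw and ccw cycles as subgraphs of $H$. The edges turned by a rotation of
$Z$ depend only on $Z$, not on the REL.

\begin{lemma}\label{lem:swap}
  Suppose that a sequence of rotations has two consecutive rotations of opposite
  senses, of cycles $Z$ and $Z'$. If $Z=Z'$, we can delete both; otherwise, we can
  exchange them. The result is a valid sequence between the same RELs.
\end{lemma}
\begin{proof}
  The case $Z=Z'$ is clear. Otherwise, say that the cw rotation comes first. Then
  $Z$ and $Z'$ are both ccw cycles of the REL between the two rotations. They are
  vertex-disjoint, since no vertex has two ccw arrows. At a vertex not on $Z$, a
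  rotation of $Z$ turns all edges or none, so the arrows there stay on the same
  edges. The same holds for $Z'$. Hence each of the two rotations is available
  both before and after the other, and their combined effect on the directions
  does not depend on their order. \qed
\end{proof}

\paragraph{Construction of a shortest path.}
The \emph{net count} of a cycle $Z$ in a sequence is the number of cw rotations of
$Z$ minus the number of ccw rotations of $Z$. The operations of
Lemma~\ref{lem:swap} preserve net counts.

\begin{proof}[of Proposition~\ref{prop:path}]
  Let $\cL$ and $\cL'$ be the given RELs. Starting from each, perform cw rotations
  as long as possible. By Lemma~\ref{lem:min}, this gives sequences $\sigma$ and
  $\sigma'$ of length at most $m^2$ that both end in $\cL_{\min}$. So $\sigma$
  followed by the reverse of $\sigma'$ leads from $\cL$ to $\cL'$.

  Take the ccw rotations of this sequence in order. Using Lemma~\ref{lem:swap},
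  move each toward the front until it cancels against a cw rotation of the same
  cycle or has passed all cw rotations. In the resulting sequence $\pi$, no cycle
  is rotated in both senses. So the length of $\pi$ is the sum of the absolute
  values of its net counts.

  To see that $\pi$ is shortest, it suffices to show that every sequence $\pi'$
  from $\cL$ to $\cL'$ has the same net counts. Follow $\sigma$ backward, then
  $\pi$, then $\pi'$ backward, and then $\sigma$. This leads from $\cL_{\min}$ to
  itself. Apply Lemma~\ref{lem:swap} until all cw rotations precede all ccw
  rotations. As $\cL_{\min}$ has no cw cycle, the result can neither begin with a
  cw rotation nor end with a ccw rotation. So it is empty, and the net counts of
  $\pi$ and $\pi'$ agree.

  Finding a cycle of arrows and turning its block takes $\Oh(n)$ time, so we get
  $\sigma$ and $\sigma'$ in $\Oh(n^3)$ time. The exchanges need not be carried
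  out. Each ccw rotation cancels the last remaining rotation of its cycle in
  $\sigma$, if there is one, and $\pi$ consists of the surviving ccw rotations
  followed by the surviving cw rotations. Sorting the rotations by their 4-cycles
  therefore yields $\pi$ in $\Oh(n^2\log n)$ further time. \qed
\end{proof}

\end{document}
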